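# Sylvester's question in a many-sided polygon and the sampled Random Acceleration Process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Draw $n$ independent uniform points from a regular $M$-gon, and let $p_n$ be the probability that they are in convex position. The third term of $\log p_n$ is logarithmic in $n$ for fixed $M$. For the disk, Hilhorst, Calka and Schehr found it nonrigorously to be of order $n^{1/5}$, and they asked how one behavior turns into the other. We answer this by proving, as $n$ and $M$ tend to infinity in any manner, that
$$p_n\sim\sqrt3\,(2\pi_M^2e^2/n^2)^n\,e^{-L\epsilon(L/M)},\qquad \pi_M=M\sin(\pi/M),\quad L=2(3\pi_M^4n)^{1/5}.$$
Here $\epsilon(\delta)$ is the ground state energy of a randomly accelerated particle whose wall and linear potential act only at time intervals $\delta$. We expand $\epsilon$ for large and for small $\delta$, and find that the crossover has four stages, at $M$ of order $n^{1/6}$, $n^{1/5}$, $n^{1/3}$ and $n^{1/2}$.

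**Keywords:** random points in convex position, crossover, random acceleration process, transfer operator

## 1 Introduction

Draw $n$ points independently and uniformly from a convex domain $K\subset\mathbb R^2$, and let $p_n(K)$ be the probability that they are in convex position. The case $n=4$ is Sylvester's question of 1864 [1]. Valtr [2] computed $p_n$ for the parallelogram and the triangle. Bárány [3] proved for every $K$ that
$$\log p_n(K)=-2n\log n+n\log\big(\tfrac14e^2\mathcal P_K^3/A_K\big)+o(n),\tag{1.1}$$
where $A_K$ is the area and $\mathcal P_K$ is the largest affine perimeter of a convex subset of $K$.

The form of the next term depends on the domain. For the disk $D$, Hilhorst, Calka and Schehr (HCS) [4] obtained
$$\log p_n(D)=-2n\log n+n\log(2\pi^2e^2)-2\epsilon_0(3\pi^4n)^{1/5}+\dots\tag{1.2}$$
by a nonrigorous reduction to the random acceleration process (RAP), or integrated Brownian motion. The constant $\epsilon_0$ is an eigenvalue whose existence is assumed, as in the work of Györgyi *et al.* [5]. Marckert [6] later gave an exact recursion for $p_n(D)$.

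For polygons the third term is logarithmic. Let $K_M$ be the regular $M$-gon, with $K_\infty=D$, and put
$$\pi_M=M\sin(\pi/M),\qquad \pi_\infty=\pi,\qquad B_{n,M}=\sqrt3\,\big(2\pi_M^2e^2/n^2\big)^n .\tag{1.3}$$
Morin [7] proved, for fixed $M$, that $p_n(K_M)$ is equivalent to
$$p^{\rm pol}_{n,M}=\frac{B_{n,M}}{\sqrt{d_M}}\Big(\frac{M^5}{32\pi\,\pi_M^4\,n}\Big)^{M/2},\qquad d_M=(2+\sqrt3)^M+(2-\sqrt3)^M-2(-1)^M .\tag{1.4}$$
He later treated every fixed convex polygon [8].

In their conclusion HCS ask what happens when $M$ and $n$ tend to infinity together. Neither (1.2) nor (1.4) covers this, and we know of no earlier answer. Here we give one formula that holds for all $M$.

Let $\mathbb H=\{z=(x,v):x>0,\ v\in\mathbb R\}$. For $\delta>0$ let $T_\delta$ be the operator on $L^2(\mathbb H)$ with kernel
$$T_\delta(z,z')=\frac{\sqrt3}{\pi\delta^2}\exp\Big[-\frac\delta2(x+x')-\frac2\delta(a^2-ab+b^2)\Big],\quad a=\frac{x'-x}{\delta}-v,\quad b=v'-\frac{x'-x}{\delta}.\tag{1.5}$$
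Write its largest eigenvalue as $e^{-\delta\epsilon(\delta)}$. Put $\epsilon(0)=\epsilon_0$, whose existence is proved in section 4.2.

**Result 1.** *Let $L=2(3\pi_M^4n)^{1/5}$. There is $c>0$ such that, as $n\to\infty$, uniformly in $3\le M\le\infty$,*
$$p_n(K_M)=B_{n,M}\;e^{-L\,\epsilon(L/M)}\,\big[1+O(n^{-1/100}+e^{-cM})\big].\tag{1.6}$$
*Uniformly over finite $M\ge3$ we also have*
$$p_n(K_M)=B_{n,M}\;\operatorname{Tr}T_{L/M}^{\,M}\;\big[1+O(n^{-1/100})\big].\tag{1.7}$$

**Result 2.** *The function $\epsilon$ is continuous on $[0,\infty)$ and analytic on $(0,\infty)$. As $\delta\to\infty$,*
$$\delta\,\epsilon(\delta)=\tfrac52\log\delta+\tfrac12\log\frac{\pi(2+\sqrt3)}3+(18\sqrt3-24)\,\delta^{-5}+O(\delta^{-10}).\tag{1.8}$$
*There is a constant $\kappa>0$, given by (A.7), such that as $\delta\to0$,*
$$\epsilon(\delta)=\epsilon_0-\kappa\,\delta^{3/2}+o(\delta^{3/2}).\tag{1.9}$$

For fixed $M$, Result 1 reduces to (1.4). For $M=\infty$ it confirms (1.2), the omitted terms being $\frac12\log3+o(1)$. Between these two ends there are four thresholds.

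| Order of $M$ | What changes |
|---|---|
| $n^{1/6}$ | Morin's formula (1.4) ceases to hold. |
| $n^{1/5}$ | The third term passes from $-\frac M2\log(n/M^5)$ to that of (1.2). |
| $n^{1/3}$ | The factor $e^{-L\epsilon}$ becomes equivalent to that of the disk. |
| $n^{1/2}$ | $p_n(K_M)$ becomes equivalent to $p_n(D)$. |

Several ingredients come from earlier work. The description of a convex polygon by its edge vectors is used by Valtr [2] and Sinai [9], and the circumscribed polygon of section 2.2 is Morin's [7]. The link with the RAP is the idea of HCS, and the use of a trace follows [5, 10]. The main new step is a Gaussian approximation in a growing number of variables that remains accurate on events of probability $e^{-Cn^{1/5}}$.

Section 2 gives an exact representation of $p_n(K_M)$, and section 3 takes the large-$n$ limit. Section 4 studies the transfer operators, with the proof of (1.9) deferred to the Appendix; neither depends on section 3. Section 5 derives the thresholds and section 6 concludes. Throughout, $c$, $C$ and implied constants are absolute unless stated otherwise.

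## 2 Random convex polygon in a regular polygon

Let $M$ be finite, with indices $j$ taken modulo $M$. We put
$$\alpha=2\pi/M,\quad \omega=2-2\cos\alpha,\quad \mu=n/M,\quad u(\theta)=(\cos\theta,\sin\theta),\quad u_j=u(j\alpha).$$
By affine invariance we may take $K_M=\{\mathbf r:\mathbf r\cdot u_j\le1\text{ for all }j\}$, of area $A=A_M=M\tan(\alpha/2)$. The unit disk is then inscribed in every $K_M$.

### 2.1 Removing the boundary

Let $\nu$ be Lebesgue measure on the $n$-tuples in convex position in the whole plane. For such a tuple let $h(\theta)$ be the support function of its convex hull. Put $h_j=h(j\alpha)$, $\bar h=M^{-1}\sum h_j$ and $H=\max h_j$. Then
$$\mathcal V_M:=A^np_n(K_M)=\nu(H\le1).$$
Since $\nu(H\le t)=t^{2n}\mathcal V_M$, we have for every $b>0$
$$\mathcal V_M=\frac{b^{2n}}{(2n)!}\int e^{-bH}\,d\nu .\tag{2.1}$$

### 2.2 Transformation of variables

Represent each edge by the outward normal vector $e_i$ of the same length. The polygon is determined by the set $\{e_i\}$, which sums to zero, and by the point $\mathbf r=\frac2M\sum h_ju_j$, which moves with it under translations. Vertices and edges each have $(n-1)!$ cyclic orders. Hence, on functions of the polygon,
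$$d\nu=\delta^{(2)}\big(\textstyle\sum e_i\big)\,de_1\cdots de_n\,d\mathbf r,$$
where $\delta^{(2)}$ is the Dirac function.

We say that $e_i$ lies in sector $j$ if $e_i=a_iu_j+b_iu_{j+1}$ with $a_i,b_i>0$. Let $k_j$ be the number of edges in sector $j$, and let
$$W_j=\sum_{i\in\text{sector }j}a_i+\sum_{i\in\text{sector }j-1}b_i .$$
This is the length of side $j$ of the circumscribed polygon $\{\mathbf r:\mathbf r\cdot u_j\le h_j\text{ for all }j\}$. In terms of $y=h/\sin\alpha$ and the second difference $\Delta y_j=y_{j+1}-2y_j+y_{j-1}$, that length is
$$W_j=\Delta y_j+\omega y_j .\tag{2.2}$$

We shall also need $y$ between the directions $u_j$. Let $u(\theta)=\sigma u_j+\sigma'u_{j+1}$ with $\sigma,\sigma'\ge0$. Starting from the vertex extreme in direction $u_j$, each edge of sector $j$ adds $(\sigma'a_i-\sigma b_i)\sin\alpha$ to the scalar product with $u(\theta)$. The positive contributions come first. Summing them gives
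$$y(\theta)=\sigma y_j+\sigma'y_{j+1}-\sum_{i\in\text{sector }j}\min(\sigma'a_i,\sigma b_i).\tag{2.3}$$

By (2.2), $\sum_i(a_i+b_i)=\sum W_j=2A\bar h$. Let $\mathbb P$ be the law of $n$ independent vectors of density $e^{-a-b}/(M\sin\alpha)$. Under $\mathbb P$ the sectors are uniform and the $a_i,b_i$ are standard exponentials. Taking $b=2A$ in (2.1) yields
$$p_n(K_M)=\frac{(8\pi_M^2)^n}{(2n)!}\,Q,\qquad Q=\int e^{-U}d\mathcal M,\tag{2.4}$$
where
$$d\mathcal M=\delta^{(2)}\big(\textstyle\sum e_i\big)\,d\mathbb P\,d\mathbf r,\qquad U=2A(H-\bar h)=\omega\sum_j(\max y-y_j).$$
Here and below $\max y=\max_jy_j$.

When all $k_j\ge1$, the density of $(k,W)$ under $\mathbb P$ is
$$f(k,W)=\frac{n!}{M^n\prod_j k_j!}\prod_j\frac{W_j^{\,k_{j-1}+k_j-1}e^{-W_j}}{(k_{j-1}+k_j-1)!}.\tag{2.5}$$
The map (2.2) has eigenvalues $\omega-\omega_q$, where $\omega_q=2-2\cos q\alpha$. They vanish only for $q=\pm1$. Expanding $\prod_q(2\cos\theta-2\cos q\alpha)=2\cos M\theta-2$ at $\theta=\alpha$ shows that the others have product of modulus $M^2/(4\sin^2\alpha)$. On the two-dimensional kernel, Lebesgue measure in $y$ is $M\,d\mathbf r/(2\sin^2\alpha)$, and the Dirac function supplies a factor $2/M$. Hence
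$$\delta^{(2)}\big(\textstyle\sum W_ju_j\big)\,dW\,d\mathbf r=dy .\tag{2.6}$$
Under $\mathcal M$ the pair $(k,y)$ thus has density $f(k,\Delta y+\omega y)$.

### 2.3 Two a priori bounds

Since $\sum_j(H-h_j)u_j=-\frac M2\mathbf r$, we have $U\ge A|\mathbf r|$. Therefore
$$\int e^{-U/2}\,d\mathbf r\le C,\qquad\text{and so}\qquad\int_{U>t}e^{-U}d\mathcal M\le Ce^{-t/2}.\tag{2.7}$$

Define the scaled variables
$$x_j=(k_j-\mu)/\sqrt\mu,\qquad w_j=(W_j-2\mu)/\sqrt\mu,\qquad\boldsymbol\xi=(x,w)\in\mathbb R^{2M}.$$
Both $k_j$ and $W_j$ are sums $\sum_i\phi(e_i)$ with $0\le\phi\le1+a+b$, where $\phi$ vanishes outside two sectors. For $|\lambda|\le\frac12$ the one-edge density times $e^{\lambda\phi}$ is bounded. Using the Dirac function to integrate out $e_n$, we get
$$\mathbb E\big[\delta^{(2)}(\textstyle\sum e_i)\,e^{\lambda\sum\phi(e_i)}\big]\le C\big(\mathbb Ee^{\lambda\phi}\big)^{n-1}\le Ce^{\lambda n\mathbb E\phi+C\lambda^2\mu}.$$
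Chernoff's inequality and (2.7) then give
$$\int_{\|\boldsymbol\xi\|_\infty>t}e^{-U}d\mathcal M\le CMe^{-ct^2},\qquad1\le t\le\sqrt\mu .\tag{2.8}$$

## 3 Large-$n$ limit and Random Acceleration Process

We put
$$m=\lfloor n^{3/8}\rfloor,\qquad R=n^{1/10}\log n,$$
and call a quantity *negligible* if it is $O(e^{-cR^2})$. Sections 3.1–3.3 treat $3\le M\le m$, so that $\mu\ge n^{5/8}$. Section 3.4 treats all larger $M$.

We use a standard concentration inequality [11]. Suppose a probability measure has a log-concave density with respect to a Gaussian measure of covariance at most $C\cdot\mathrm{Id}$. Then a 1-Lipschitz function deviates from its mean by more than $t$ with probability at most $2e^{-t^2/2C}$.

### 3.1 Gaussian approximation

On the cube $\|\boldsymbol\xi\|_\infty\le2R+1$, Stirling's formula and Taylor expansion of (2.5) give
$$f=f_0\,e^{\Lambda+O(\mathcal E)},\qquad f_0=\sqrt{2\pi n}\,\prod_j\frac{e^{-x_j^2/2}}{\sqrt{2\pi\mu}}\;\frac{e^{-(w_j-x_j-x_{j-1})^2/4}}{\sqrt{4\pi\mu}},\tag{3.1}$$
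where
$$\Lambda=\mu^{-1/2}\sum_jP(x_{j-1},x_j,w_j),\qquad\mathcal E=\mu^{-1}\sum_j(1+x_j^4+w_j^4).$$
All we need about $P$ is that it is a fixed odd polynomial of degree three.

We first replace the sum over $k$ by an integral over the hyperplane $\sum k_j=n$. Attach to each lattice point the cell of points $k+\varepsilon$, where $\varepsilon_j=t_j-t_{j-1}$, $|t_j|\le\frac12$ and $t_0=t_M=0$. These cells tile the hyperplane and have unit volume for $dk=dk_1\cdots dk_{M-1}$. Within a cell, $\Lambda$ changes by $O(\mathcal E)$ and $\mathcal E$ changes by a bounded factor. Moreover,
$$\log f_0(k+\varepsilon,W)=\log f_0(k,W)+\mathbf g\cdot\varepsilon+O(M/\mu),\qquad|\mathbf g|^2=O(\mathcal E).$$
The $t_j$ are independent and symmetric, so the cell average of $e^{\mathbf g\cdot\varepsilon}$ lies between $1$ and $e^{C|\mathbf g|^2}$. Thus $f(k,W)$ equals the integral of $f_0e^{\Lambda+O(\mathcal E)}$ over the cell of $k$.

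Define
$$d\mathcal G=f_0(k,\Delta y+\omega y)\,dk\,dy,\qquad Q_G=\int e^{-U}d\mathcal G.$$
Let $\mathbb G$ be the law of $\boldsymbol\xi$ under $f_0$, conditioned on $\sum W_ju_j=0$. It is centered Gaussian with bounded covariance. The density of $\sum W_ju_j$ at $0$ is $O(1/n)$. By (2.6) and (2.7), every event $F$ concerning $\boldsymbol\xi$ satisfies
$$\int_Fe^{-U/2}d\mathcal G\le C\,\mathbb G(F).\tag{3.2}$$

The norm $\|\boldsymbol\xi\|_4$ is 1-Lipschitz and has mean $O(M^{1/4})=o(R)$. Hence
$$\mathbb G(\|\boldsymbol\xi\|_4>t)\le2e^{-ct^2},\qquad t\ge R.\tag{3.3}$$
On the convex set $\|\boldsymbol\xi\|_4\le R$ we have $\mathcal E\le CR^4/\mu$ and $|\nabla\Lambda|\le CR^2/\sqrt\mu$. Extend $\Lambda$ from this set to a function on $\mathbb R^{2M}$ with the same Lipschitz constant, and take the odd part of the extension. It still equals $\Lambda$ on the set, and it has mean zero. By concentration, the set
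$$\mathcal B=\{\|\boldsymbol\xi\|_4\le R,\ |\Lambda|\le R^3/\sqrt\mu\}$$
has a complement of negligible probability. On $\mathcal B$,
$$|\Lambda|+\mathcal E=O(n^{-1/80}\log^3n)=O(n^{-1/100}).$$

On the whole cube we have the cruder bound
$$|\Lambda|+\mathcal E\le C\mu^{-1/2}\big(M+R\sqrt M\,\|\boldsymbol\xi\|_4^2\big)=o\big(R^2+\|\boldsymbol\xi\|_4^2\big),$$
because $M/\sqrt\mu\le n^{1/16}$ and $RM/\sqrt n\to0$. By (3.2) and (3.3), the part of the cube outside $\mathcal B$ makes a negligible contribution, even with the weight $e^{\Lambda+O(\mathcal E)}$. By (2.8), so does the region $\|\boldsymbol\xi\|_\infty>2R$ under $\mathcal M$. We conclude that
$$Q=Q_G\,[1+O(n^{-1/100})]+O(e^{-cR^2}),\tag{3.4}$$
and, for every $t\ge1$,
$$\int_{\|\boldsymbol\xi\|_\infty>t}e^{-U}d\mathcal M\le2\int_{\|\boldsymbol\xi\|_\infty>t-1}e^{-U}d\mathcal G+O(e^{-cR^2}).\tag{3.5}$$

### 3.2 Second order recursion

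Put $y=2\mu/\omega+\sqrt\mu\,\eta$ and $s=\omega\sqrt\mu$. Then
$$w=\Delta\eta+\omega\eta,\qquad U=s\sum_j(\max\eta-\eta_j).$$
We now show that the term $\omega\eta$ may be dropped, which leaves the recursion of a sampled RAP.

Let hats denote the unitary Fourier transform, with $-M/2<q\le M/2$. Under $f_0$ the mode $\hat w_q$ has variance $c_q=4+2\cos q\alpha$ for $q\ne0$. Integrating out the mode $q=0$ gives
$$Q_G=\frac1\omega\prod_{q\ne0}(2\pi c_q)^{-1/2}\int_{\sum\eta_j=0}\exp\Big[-\sum_{q\ne0}\frac{(\omega_q-\omega)^2}{2c_q}|\hat\eta_q|^2-U\Big]\,d\eta .\tag{3.6}$$
Let $Q_0$ be the same expression with $\omega_q^2$ in place of $(\omega_q-\omega)^2$. The logarithm $\Xi$ of the ratio of the two integrands satisfies
$$0\le\Xi\le\tfrac12\sum_{q\ne0}\omega\,\omega_q|\hat\eta_q|^2,\qquad\text{where}\quad cq^2\le\omega_q/\omega\le q^2 .$$

We split this sum at $q_0=n^{1/6}$. For every $q\neq0$,
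$$|\hat\eta_q|\le M^{-1/2}\sum_j(\max\eta-\eta_j)=U/(\omega\sqrt n).$$
So on $\{U\le R^2\}$ the modes $|q|\le q_0$ contribute at most $Cq_0^3R^4/n$.

The other modes contribute at most $CN^2$, where $N^2=\sum_{|q|>q_0}q^{-2}|\hat w_q|^2$. Under $\mathbb G$ the function $N$ has mean $O(q_0^{-1/2})=o(R/q_0)$ and Lipschitz constant at most $1/q_0$. By (3.2), the region where $N>R/q_0$ or $U>R^2$ makes a negligible contribution to $Q_G$. Elsewhere $\Xi=O(n^{-1/10}\log^4n)$. Hence
$$Q_0\le Q_G\le Q_0\,[1+O(n^{-1/100})]+O(e^{-cR^2}).\tag{3.7}$$

Let $\gamma$ be the centered Gaussian density on $\mathbb R^M$ whose covariance $\Gamma$ is circulant, with $4$ on the diagonal and $1$ next to it. The eigenvalues of $\Gamma$ are the $c_q$, with $c_0=6$, and $\det\Gamma=d_M$. Define
$$Z=\int_{\eta\ge0}\gamma(\Delta\eta)\,e^{-s\sum\eta_j}\,d\eta .\tag{3.8}$$
Write $\eta=\eta^\perp+t\mathbf 1$ with $\sum\eta_j^\perp=0$. The integral over $t$ gives $e^{sM\min\eta^\perp}/(s\sqrt M)$. Reversing the sign of $\eta^\perp$, we find $Q_0=\sqrt{12\pi n}\,Z$.

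Section 4 shows that $Z=\operatorname{Tr}T_{L/M}^M$ and $Z\ge e^{-Cn^{1/5}}$. The negligible terms in (3.4) and (3.7) may therefore be absorbed, and
$$Q=\sqrt{12\pi n}\;Z\,[1+O(n^{-1/100})].\tag{3.9}$$
With (2.4) and Stirling's formula this proves (1.7) for $M\le m$. Equation (4.3) then gives (1.6) in the same range.

### 3.3 Fluctuations of the sectors

Let $\widehat{\mathcal M}=e^{-U}\mathcal M/Q$. We claim that
$$\widehat{\mathcal M}(\|\boldsymbol\xi\|_\infty>t)\le Cn\,e^{-ct^2},\qquad1\le t\le\sqrt\mu .\tag{3.10}$$
For $t\ge R$ this follows from (2.8) and $Q\ge e^{-Cn^{1/5}}$.

For $t\le R$, it suffices by (3.5) to prove the same bound under $e^{-U}\mathcal G/Q_G$. There the law of $\boldsymbol\xi$ has a density with respect to $\mathbb G$ proportional to $\int e^{-U}d\mathbf r$. This is log-concave by Prékopa's theorem, since $U$ is convex. By cyclic symmetry, $x_j$ and $w_j$ have the same means as their averages $\bar x=0$ and $\bar w$. Under $\mathbb G$ the average $\bar w$ is independent of $(x,w-\bar w)$, and it does not enter $U$. So all means vanish, and concentration proves (3.10).

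### 3.4 Polygons with more sides

**Property 1.** *Uniformly in $m\le M\le\infty$, we have $\mathcal V_M=\mathcal V_m\,[1+O(n^{-1/80})]$.*

*Proof.* For $M\ge n$ we have $D\subset K_M\subset D/\cos(\pi/n)$, so $\mathcal V_M=\mathcal V_\infty[1+O(1/n)]$. We may therefore assume $m\le M\le n$.

In this proof the notation of sections 2–3.3 refers to $K_m$, and $H'$ is the maximum of $h$ over the $M$ normals of $K_M$. By (2.1),
$$\mathcal V_M/\mathcal V_m=\int e^{2A(H-H')}\,d\widehat{\mathcal M}.\tag{3.11}$$
We show that for $n^{1/20}\le t\le n^{1/7}$,
$$\widehat{\mathcal M}\big(|H-H'|>Ctn^{-1/16}\big)\le e^{-ct^2}.\tag{3.12}$$

By (3.10) and (2.7) we may assume that $\|\boldsymbol\xi\|_\infty\le t$ and $U\le m\sqrt\mu$. Then (2.2) gives
$$\omega\max y=\frac1m\Big(\sum W_j+U\Big)=2\mu+O(t\sqrt\mu).\tag{3.13}$$

Given $(k,y)$, the summands of $W_j$ are distributed as independent standard exponentials, multiplied by the common factor that makes their sum $W_j$. Each of these factors is $1+O(t/\sqrt\mu)$, except with probability $Ce^{-ct^2}$. For standard exponentials, $\min(\sigma'a,\sigma b)$ is exponential with mean $\sigma\sigma'/(\sigma+\sigma')$. Hence, except with probability $Cne^{-ct^2}$, the sum in (2.3) equals
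$$\mu\,\frac{\sigma\sigma'}{\sigma+\sigma'}+O(t\sqrt\mu)$$
for all the normals of $K_M$.

The condition $|u(\theta)|=1$ reads $\sigma+\sigma'-1=\omega\sigma\sigma'/(\sigma+\sigma'+1)$. Together with (3.13) and $\mu\omega=O(\sqrt\mu)$, it shows that $(\sigma+\sigma'-1)\max y$ also equals $\mu\sigma\sigma'/(\sigma+\sigma')+O(t\sqrt\mu)$. For all the normals of $K_M$, equation (2.3) becomes
$$y(\theta)-\max y=\sigma(y_j-\max y)+\sigma'(y_{j+1}-\max y)+O(t\sqrt\mu).$$
The right side is at most $O(t\sqrt\mu)$. If $j$ is the index at which $\max y$ is attained, then
$$0\le\max y-y_{j+1}\le-\Delta y_j=\omega\max y-W_j=O(t\sqrt\mu).$$
The closed sector $j$ contains a normal of $K_M$, since $M\ge m$. Thus $|H-H'|\le Ct\sqrt\mu\sin\alpha\le Ctn^{-1/16}$, which proves (3.12).

We now split (3.11) into three parts.

- Outside the exceptional event for $t=n^{1/20}$, the integrand is $1+O(n^{-1/80})$.
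- On that event, but outside the one for $t=n^{1/7}$, the integral is at most $\exp(Cn^{9/112}-cn^{1/10})$.
- On the exceptional event for $t=n^{1/7}$ we use $H'\ge H\cos(\pi/m)$. Under $\widehat{\mathcal M}$ the variable $2AH$ has the Gamma law of shape $2n$. So the integrand has second moment at most $e^{Cn/m^2}$. By Cauchy–Schwarz this part is at most $\exp(Cn^{1/4}-cn^{2/7})$. ∎

We can now finish the proof of Result 1. For $M\ge m$ we have
$$A_M\pi_M^2=\pi^3[1+O(M^{-4})],$$
and, by (1.9),
$$L\epsilon(L/M)=2\epsilon_0(3\pi^4n)^{1/5}+O(n^{-1/16}).$$
So $A_M^nB_{n,M}e^{-L\epsilon(L/M)}$ is independent of $M\ge m$ up to a factor $1+O(n^{-1/16})$. Property 1 therefore extends (1.6) from $M=m$ to all $M\ge m$, and (4.3) gives (1.7).

## 4 Properties of the Random Acceleration Process

### 4.1 Transfer operators

Let $V$ be standard Brownian motion and let $dX=V\,dt$. The pair $z_t=(X_t,V_t)$ has transition density
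$$g_t(z,z')=\frac{\sqrt3}{\pi t^2}\exp\Big[-\frac2t(a^2-ab+b^2)\Big],$$
with $a,b$ as in (1.5) and $t$ in place of $\delta$. Thus $T_\delta(z,z')=e^{-\delta x/2}g_\delta(z,z')e^{-\delta x'/2}$. Its continuous-time counterpart is
$$S_t(z,z')=g_t(z,z')\,E_{z\to z'}\big[e^{-\int_0^tX};\ X>0\text{ on }[0,t]\big],\tag{4.1}$$
where $E_{z\to z'}$ is the average over the bridge. This is the Feynman–Kac semigroup of the eigenvalue problem in [4, 5]. We write
$$Z_\delta(L)=\operatorname{Tr}T_\delta^M\quad(L=M\delta),\qquad Z_0(L)=\operatorname{Tr}S_L .$$

In the cyclic integral for $Z_\delta(L)$, set $x_j=\delta^{3/2}\eta_j/\sqrt6$ and measure $v,a,b$ in units of $\sqrt{\delta/6}$. Each step then carries the Gaussian density of a pair $(a_j,b_j)$ with variances $2$ and covariance $1$. Also $a_j+b_{j-1}=\Delta\eta_j$. Integrating over the velocities gives (3.8) with $s^2=\delta^5/6$. For the $L$ of Result 1 this is exactly $s^2=\omega^2\mu$, so $Z=Z_\delta(L)$.

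Substituting $\eta=\mathsf x/s$ in (3.8) gives
$$Z_\delta(L)=\Big(\frac3{\pi\delta^5}\Big)^{M/2}d_M^{-1/2}\;E\exp\big[-3\delta^{-5}\langle\Delta\mathsf x,\Gamma^{-1}\Delta\mathsf x\rangle\big],\tag{4.2}$$
where the $\mathsf x_j$ are independent standard exponentials.

### 4.2 A uniform spectral gap

We use Jentzsch's theorem [12]. A Hilbert–Schmidt operator with a strictly positive kernel has an algebraically simple positive eigenvalue, with a positive eigenfunction. All its other eigenvalues have strictly smaller modulus. The eigenvalue $e^{-\epsilon_0}$ is by definition the one so obtained for $S_1$.

**Property 2.** *The function $\epsilon$ is bounded and continuous on $[0,\infty)$ and analytic on $(0,\infty)$. Uniformly for $L\ge4$ and $3\le M\le\infty$,*
$$Z_\delta(L)=e^{-L\epsilon(\delta)}\big[1+O(e^{-c\min(L,M)})\big].\tag{4.3}$$

*Proof. Mesh bounded below.* Put $\beta=\delta^{-5/2}$. By scaling, $\delta^{5/2}T_\delta$ is unitarily equivalent to the operator with kernel
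$$\widetilde T_\beta=\frac{\sqrt3}\pi\,e^{-(x+x')/2-2(a^2-ab+b^2)},\qquad a=\beta(x'-x)-v,\quad b=v'-\beta(x'-x).\tag{4.4}$$
This kernel is positive and is a $C^\infty$ function of $\beta\in\mathbb R$ in Hilbert–Schmidt norm. For any $\delta_0>0$, the range $\delta\ge\delta_0$ lies in a compact interval of $\beta$. On it the leading eigenvalue $\lambda(\beta)$ is smooth and bounded below, and the spectral gap is uniform. In particular $\epsilon(\delta)\to0$ as $\delta\to\infty$.

A different scaling turns $T_\delta$ into $e^{-x/2\beta}g_1(z,z')e^{-x'/2\beta}$. This is holomorphic in $1/\beta$ in the right half-plane, so $\epsilon$ is analytic.

*Small mesh.* Let $k=\lceil1/\delta\rceil$ and $t=k\delta\in[1,2]$. The kernel of $T_\delta^k$ is (4.1) with the integral replaced by its trapezoid sum, and with positivity imposed only at multiples of $\delta$.

The bridge is a cubic polynomial plus a centered Gaussian process whose law does not depend on $z,z'$. The trapezoid sum of the cubic is $t(x+x')/2+(t^2-\delta^2)(v-v')/12$. Since $v'-v=a+b$, dropping the positivity constraint gives
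$$T_\delta^k(z,z')\le C\,g_t(z,z')\,e^{-(x+x')/2+|a+b|}.\tag{4.5}$$
The same bound holds for $S_t$. The right side is square integrable and depends continuously on $t$ in $L^2$.

The bridge on $[0,1]$ has minimum exactly $0$ with probability zero. To see this, write it as a Gaussian multiple of $r^2(1-r)^2$, $0\le r\le1$, plus an independent process. Given the latter, the minimum vanishes for at most one value of the multiplier.

Hence $T_\delta^k\to S_1$ pointwise as $\delta\to0$, and by (4.5) also in Hilbert–Schmidt norm. The kernel $S_1$ is strictly positive, because every $C^1$ path with the prescribed end data is in the support of the bridge. It follows that $\epsilon(\delta)\to\epsilon_0$, and that $T_\delta^k$ has a uniform gap for $\delta<\delta_0$ if $\delta_0$ is small.

*The trace.* Take $k=1$ when $\delta\ge\delta_0$, and let $\lambda_1,\lambda_2,\dots$ be the eigenvalues of $T_\delta$, with $\lambda_1$ the leading one. In both ranges there is $\rho<1$ with $|\lambda_i/\lambda_1|^k\le\rho$ for $i\ge2$. Schur's inequality gives $\sum|\lambda_i/\lambda_1|^{2k}\le C$. By Lidskii's theorem,
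$$\big|\lambda_1^{-M}\operatorname{Tr}T_\delta^M-1\big|\le C\rho^{M/k-2},$$
which proves (4.3) for finite $M$.

Finally, the $S_t$ are contractions commuting with $S_1$. So $e^{\epsilon_0t}S_t$ converges exponentially fast in norm to the leading spectral projection of $S_1$. Writing $S_L=S_1S_{L-2}S_1$ gives (4.3) for $M=\infty$. ∎

Property 2 gives $Z\ge e^{-CL}$ once $M$ and $L$ exceed a constant. For bounded $M$ and large $L$ the same bound follows from (4.2). This is the lower bound used in section 3.

### 4.3 Large mesh

The substitution $v\to-v$ shows that $\lambda(\beta)$ is even. By smoothness and the spectral gap, $M^{-1}\log\operatorname{Tr}\widetilde T_\beta^M$ converges to $\log\lambda(\beta)$ together with its derivatives at $\beta=0$. We can therefore read the Taylor coefficients from (4.2), using
$$\frac1M\log d_M\to\log(2+\sqrt3)$$
and
$$\frac1M\,E\langle\Delta\mathsf x,\Gamma^{-1}\Delta\mathsf x\rangle\to\int_0^{2\pi}\frac{(2-2\cos\theta)^2}{4+2\cos\theta}\frac{d\theta}{2\pi}=6\sqrt3-8 .$$
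This gives
$$\log\lambda(\beta)=-\tfrac12\log\frac{\pi(2+\sqrt3)}3-(18\sqrt3-24)\beta^2+O(\beta^4).$$
Since $e^{-\delta\epsilon(\delta)}=\beta\lambda(\beta)$, we obtain (1.8).

### 4.4 Heuristic argument for the power $3/2$

The following explains (1.9); the proof is in the Appendix. Near its minimum the RAP grows like $|t|^{3/2}$. Sampling at intervals $\delta$ therefore misses the minimum by an amount of order $\delta^{3/2}$. The particle behaves as if the wall had been lowered by the average amount missed. In a potential of unit slope, this lowers the energy by the same amount. For Brownian motion the analogous $\delta^{1/2}$ correction is classical [13, 14].

## 5 The four thresholds

**The scale $n^{1/6}$.** We have $\delta^5=96\pi_M^4n/M^5$. So the factor in front of the expectation in (4.2) is exactly $p^{\rm pol}_{n,M}/B_{n,M}$. If $M^6/n\to t\in[0,\infty]$, then
$$\frac{p_n(K_M)}{p^{\rm pol}_{n,M}}\to\exp\Big[-\frac{3\sqrt3-4}{16\pi^4}\,t\Big].\tag{5.1}$$
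For $t=0$ this follows from (1.7) and Jensen's inequality in (4.2). For $0<t<\infty$ it follows from (4.3) and (1.8). For $t=\infty$ it then follows because the expectation in (4.2) is monotone in $\delta$. Thus Morin's formula holds if and only if $M=o(n^{1/6})$.

**The scale $n^{1/5}$.** By (1.6), whenever $M\to\infty$,
$$\log p_n(K_M)=-2n\log n+n\log(2\pi_M^2e^2)-L\epsilon(L/M)+\tfrac12\log3+o(1).\tag{5.2}$$
For $M\ll n^{1/5}$ the third term is equivalent to $-\frac M2\log(n/M^5)$. For $M\gg n^{1/5}$ it is equivalent to that of (1.2). For $M$ proportional to $n^{1/5}$ it involves the whole function $\epsilon$.

**The scales $n^{1/3}$ and $n^{1/2}$.** If $M/n^{1/3}$ is bounded below, then (1.6) and (1.9) give
$$\log\frac{p_n(K_M)}{p_n(D)}=-\frac{\pi^2n}{3M^2}+4\sqrt6\,\pi^2\kappa\,\frac{\sqrt n}{M^{3/2}}+o(1).\tag{5.3}$$
The first term is the effect of the larger area of $K_M$. The second measures the extra room that the polygon finds in the corners, and it disappears for $M\gg n^{1/3}$.

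For all $M$, the left side of (5.3) is at most $-cn/M^2+O(n^{1/5})$, which tends to $-\infty$ when $M\le n^{1/3}$. Hence $p_n(K_M)\sim p_n(D)$ if and only if $M\gg n^{1/2}$.

## 6 Conclusion

The crossover from polygon to disk in Sylvester's question is governed by one function of one variable. That variable is the interval at which the sides of the polygon sample the RAP. Equation (1.7) gives $p_n(K_M)$ with a vanishing relative error for every $M$, and contains the results of HCS and of Morin as its two ends.

We have characterized $\epsilon$ as an eigenvalue and $\kappa$ as an expectation, but have no closed form for either. The exponent $1/100$ in the error term is an artifact of the proof. Irregular polygons with a growing number of sides, which should correspond to sampling at unequal intervals, remain to be studied.

## Appendix A. The ground state energy as $\delta\to0$

### A.1 The eigenfunction near the origin

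Let $\zeta$ be the first time at which $X=0$. For $z=(x,v)\in\mathbb H$ write
$$\bar z=(x,-v),\qquad\lambda\circ z=(\lambda^3x,\lambda v),\qquad\|z\|=x^{1/3}+|v|.$$
We use two published facts.

(i) There is a continuous positive function $\chi$ on $\mathbb H$ with $\chi(\lambda\circ z)=\lambda^{1/2}\chi(z)$, such that $\chi(z_t)1_{t<\zeta}$ is a martingale and $P_z(\zeta>t)\sim\chi(z)t^{-1/4}$ as $t\to\infty$ ([15]; see also [16, §1.2]).

(ii) Let $z$ tend to the origin within the quadrant $x,v>0$. Then the process on $[0,1]$, conditioned on $\zeta>1$, converges weakly. Under the limit, $z_1$ has a density on $\mathbb H$ ([17], Proposition 1 and its proof).

By scaling and monotonicity in the starting point, (i) shows that $P_z(\zeta>1)$ and $\chi(z)$ are at most $C\|z\|^{1/2}$.

Let $\psi$ be the positive eigenfunction of $S_1$. Time reversal gives $S_t(z,z')=S_t(\bar z',\bar z)$, so $\psi(\bar z)$ is the left eigenfunction. We normalize by $\int\psi(z)\psi(\bar z)\,dz=1$. By the argument of section 4.2, the map $z\mapsto S_1(z,\cdot)\in L^2$ is bounded and continuous, and hence so is $\psi$. Moreover,
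$$\psi(z)=e^{\epsilon_0}E_z\big[e^{-\int_0^1X}\psi(z_1);\ \zeta>1\big]\le C\|z\|^{1/2}.$$
We claim that there is $C_*>0$ such that, for every $z\in\mathbb H$,
$$\psi_\lambda(z):=\lambda^{-1/2}\psi(\lambda\circ z)\to C_*\chi(z),\qquad\lambda\to0.\tag{A.1}$$

For $v>0$ this follows from (i), (ii) and the formula for $\psi$. For $v\le0$, let $\tau$ be the first time at which $V=1$. Stop at time $\tau\wedge t$ the two martingales
$$\chi(z_r)1_{r<\zeta}\qquad\text{and}\qquad e^{\lambda^2\epsilon_0r-\lambda^5\int_0^rX}\,\psi_\lambda(z_r)1_{r<\zeta}.$$
Up to that time $X\le x+t$, so the exponential tends to $1$ uniformly as $\lambda\to0$. On $\{\tau\le t\}$ the case $v>0$ applies, by dominated convergence.

On $\{\tau>t\}$ both functions are $O\big((1+t^{1/3}+|V_t|)^{1/2}\big)$, with a constant depending on $z$. This event contributes $O(t^{-1/4})$, because $P(\tau>t)=O(t^{-1/2})$ and $E[|V_t|;\tau>t]=O(1)$. Letting $\lambda\to0$ and then $t\to\infty$ proves (A.1).

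Next, write $S_{t-2}=S_1S_{t-4}S_1$. The spectral gap shows that
$$e^{\epsilon_0(t-2)}S_{t-2}(z,z')-\psi(z)\psi(\bar z')=O(e^{-ct})$$
uniformly in $z,z'$. Apply $S_1$ once more on each side, and use $\int S_1(z,z')\,dz'\le P_z(\zeta>1)$. For $t\ge4$ this gives
$$S_t(z,z')=e^{-\epsilon_0t}\Big[\psi(z)\psi(\bar z')+O\big(e^{-ct}\|z\|^{1/2}\|z'\|^{1/2}\big)\Big].\tag{A.2}$$

### A.2 The ratio of two traces

Let $\Pi$ be the law of the $L$-periodic process $X$, modulo additive constants, whose velocity is a Brownian bridge on $[0,L]$ minus its average. It is stationary, and up to scaling it is the process of HCS.

In a trace, the path closes up in both position and velocity. Integrating over the initial velocity produces the measure $(2\pi L^3)^{-1/2}\Pi$. Integrating over the additive constant produces a further factor $1/L$. Therefore
$$Z_\delta(L)=(2\pi L^5)^{-1/2}\,\Pi(e^{-U_\delta}),\qquad\delta\ge0,\tag{A.3}$$
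where
$$U_0=\int_0^L(X-\min X)\,dt,\qquad U_\delta=\delta\sum_{j=1}^M\big(X_{j\delta}-\min_iX_{i\delta}\big).$$
Let $\widehat\Pi$ be the probability measure proportional to $e^{-U_0}\Pi$. Then
$$\frac{Z_\delta(L)}{Z_0(L)}=\widehat\Pi\big(e^{Lg+G}\big),\qquad g=\min_jX_{j\delta}-\min X,\qquad G=\int_0^LX\,dt-\delta\sum_jX_{j\delta}.\tag{A.4}$$

The trapezoid error $G$ is the integral against $dV$ of a function bounded by $\delta^2$. Under $\Pi$ it is thus centered Gaussian, with variance at most $L\delta^4$. By (4.3) and (A.3), $d\widehat\Pi/d\Pi\le e^{CL}$. Hence $G/(L\delta^2)$ has uniformly Gaussian tails under $\widehat\Pi$.

### A.3 The process near its minimum

The minimum of $X$ is almost surely attained at a single time $t_*$ [18, Lemma 2.6]. By stationarity, $t_*$ is uniform under $\widehat\Pi$ and independent of the path seen from $t_*$. Conditioning on $t_*\in[0,\delta]$, an event of probability $1/M$, does not change the law of $g$. We do so and put
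$$Y_t=\delta^{-3/2}(X_{\delta t}-\min X),\qquad\text{so that}\qquad g=\delta^{3/2}\min_jY_j .$$

Fix $J\ge1$ and let $I=[-J,J+1]$. Define a measure $\mathsf W$ on paths on $I$ as follows. The derivative $Y'$ is a Brownian motion with Lebesgue-distributed initial value. The additive constant is fixed by $\min_IY=0$, and only paths with their minimum in $[0,1]$ are kept. Let $y_-$ and $y_+$ be the values of $(Y,Y')$ at the left and right ends of $I$.

Outside $\delta I$ the path $X$ must stay above its minimum. By the Markov property, the law of $Y$ on $I$ therefore has the density
$$\frac{\delta^{-1/2}}{Z_0(L)}\;e^{-\delta^{5/2}\int_IY}\;S_{L-(2J+1)\delta}\big(\sqrt\delta\circ y_+,\sqrt\delta\circ y_-\big)\tag{A.5}$$
with respect to $\mathsf W$. The prefactor is the product of $M$ from the conditioning, $1/(LZ_0)$ from (A.3), and $\sqrt\delta$ from rescaling the initial velocity.

Let $\delta\to0$ and $L\to\infty$. By (4.3), (A.1) and (A.2), the density (A.5) converges to
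$$C_*^2\,\chi(y_+)\,\chi(\bar y_-).\tag{A.6}$$

To dominate it, let $\Omega$ be the oscillation of $Y'$ on $I$. Since $Y'$ vanishes at the minimum, we have $|Y'|\le\Omega$ and $Y\le(2J+1)\Omega$ on $I$. So (A.5) is at most $C_J(1+\Omega)$, and the initial velocity is confined to $[-\Omega,\Omega]$. Now $\Omega$ is the range of a Brownian motion and does not depend on the initial velocity. It follows that the convergence holds in total variation, and that $Y_0$ has uniformly Gaussian tails. So does $g/\delta^{3/2}\le Y_0$.

The limits (A.6) for different $J$ are consistent. They define a $C^1$ process $Y^\infty$ on $\mathbb R$, which is positive except at one point $u\in[0,1]$. We set
$$\kappa=E\,\inf_{j\in\mathbb Z}Y^\infty_j .\tag{A.7}$$

It remains to exclude distant sampling points. The path seen from $t_*$ does not depend on the mesh. Applying the convergence to both $\delta$ and $\delta/k$ shows that $Y^\infty(u+\cdot)$ is invariant in law under $Y\mapsto k^{-3/2}Y(k\,\cdot)$, for every positive integer $k$. It is also independent of $u$. Hence, under the limit law, $J^{-1/2}\circ y_\pm$ converge in distribution as $J\to\infty$ to random points of $\mathbb H$.

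Now assume also that $L\delta^{3/2}\to0$, and fix $r>0$. Given the path on $I$, the condition that $Y>r$ outside $I$ amounts to raising the wall in the kernel $S$ of (A.5). This shifts both of its arguments and multiplies it by $e^{-O(rL\delta^{3/2})}$. The conditional probability of that condition therefore tends to
$$\frac{\chi(y_+-(r,0))\;\chi(\bar y_--(r,0))}{\chi(y_+)\;\chi(\bar y_-)},$$
with $\chi=0$ outside $\mathbb H$. By homogeneity and continuity of $\chi$, this ratio tends to $1$ in probability as $J\to\infty$.

Thus, with probability arbitrarily close to $1$, the minimum of $Y_j\wedge r$ is attained within a fixed window. Consequently $g/\delta^{3/2}$ converges in law to $\inf_jY_j^\infty$, and this infimum is almost surely positive. By the tail bound, $0<\kappa<\infty$ and $\widehat\Pi(g)/\delta^{3/2}\to\kappa$.

### A.4 Proof of (1.9)

Choose $M=\lceil\delta^{-2}\rceil$, so that $L\sim1/\delta$ and $L\delta^{3/2}\to0$. Both $g/\delta^{3/2}$ and $G/(L\delta^2)$ have uniformly Gaussian tails, so we may expand the exponential in (A.4). This gives
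$$\log\frac{Z_\delta(L)}{Z_0(L)}=\kappa L\delta^{3/2}\,[1+o(1)].$$
By (4.3) the left side equals $L[\epsilon_0-\epsilon(\delta)]+O(e^{-c/\delta})$. Dividing by $L$ proves (1.9). ∎
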